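\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Efficient generation over graded rings]{Efficient generation over positively graded rings\\ by a single substitution}
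\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=\bigoplus_{i\ge0}R_i$ be a non-trivially graded Noetherian domain of dimension $n$ with $\dim(R_0)\ge1$. Banerjee proved that if an ideal $I$ has height $n$, then any $n$ generators of $I/I^2$ lift to generators of $I$. He deduced that projective modules of rank $n$ with trivial determinant have a free summand of rank one. We give a short proof of this theorem, including its versions for localizations and monoid algebras. The generators of $I$ are obtained from a general lift by one substitution $\sum x_i\mapsto\sum b^ix_i$ with $b\in R_0$. No patching and no theorem on unimodular rows is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a question of Lindel. By Serre's theorem \cite{Se}, a projective module whose rank exceeds the dimension of the ring has a free summand of rank one. Plumstead \cite{Pl} showed that over a polynomial ring the rank may equal the dimension. Lindel \cite[Theorem 2.5]{Li87} proved such a statement for certain positively graded rings, and asked whether a height condition that he imposed on their defining relations could be dropped \cite[Remark 2.6]{Li87}. For domains and modules with trivial determinant, Banerjee answered this with the following result, which is the main theorem of \cite{Ban}.

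\begin{theorem}\label{main}
Let $C$ be one of the following Noetherian rings, and put $n=\dim(C)$.
\begin{enumerate}
\item A non-trivially graded domain $R=\bigoplus_{i\ge0}R_i$ with $\dim(R_0)\ge1$.
\item A localization $S^{-1}R$ of such a domain, with $\dim(S^{-1}R)=\dim(R)$.
\item A monoid algebra $B[M]$, where $B$ is Noetherian, $\dim(B)\ge1$, and $M$ is a finitely generated commutative cancellative monoid of positive rank, possibly with torsion.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(a)]
\item If $I=\gen{f_1,\dots,f_n}+I^2$ is an ideal of $C$ of height $n$, then $I=\gen{F_1,\dots,F_n}$ for some $F_i\in f_i+I^2$.
\item Every projective $C$-module of rank $n$ with trivial determinant has a free summand of rank one.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{Ban} it is further assumed that $n\ge3$ in (2) and that $\dim(B)\ge2$ in (3). We shall not need these restrictions.

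The proof in \cite{Ban}, the only one known to us, is by patching. It first establishes a completion theorem for unimodular rows, by means of generalized dimension functions and a graded refinement of Quillen's splitting lemma. It then moves $I$ by a lemma from the theory of Euler class groups \cite{BBS}, finds generators on two open sets, and patches them. Case (3) rests on Gubeladze's theorem on unimodular rows over monoid rings \cite{Gu}, and dimension two has a separate argument.

We use none of these tools. For a graded ring $R$ and $b\in R_0$, consider the ring endomorphism
\[
\phi_b\colon R\to R,\qquad x_0+x_1+x_2+\cdots\ \longmapsto\ x_0+bx_1+b^2x_2+\cdots\quad(x_i\in R_i).
\]
General lifts $g_i$ of the $f_i$ generate $IJ$, where $J$ is a residual ideal. We find $b\in J\cap R_0$ with $b\equiv1$ modulo $I^2$. Then $\phi_b(I)$ generates $I$, while $\phi_b(J)$ generates the unit ideal. Hence $F_i=\phi_b(g_i)$ solves the problem. Cases (2) and (3) reduce directly to this argument, and (b) follows from (a) by an explicit formula.

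\subsection{Relation to earlier work}
The map $\phi_b$ is the Swan--Weibel homotopy evaluated at $b$. Using such substitutions to make an element of a module unimodular is an idea of Lindel \cite{Li87}, \cite[\S1]{Li95}, in the line of Suslin's substitutions in polynomial rings (see \cite[Chapter III]{Lam}). Residual ideals are a standard device in the work of Mohan Kumar \cite{MK} and of Bhatwadekar and Sridharan \cite{BS}. The observation made here is that Lindel's substitution can remove the residual ideal while leaving $I$ and the given generators of $I/I^2$ unchanged. The implication from (a) to (b) is a case of the subtraction principle of \cite[\S3]{BS}, which goes back to \cite{MK}. We include a direct proof of it.

\subsection{Layout of the article}
Section \ref{prelim} lists the classical facts that we quote and proves three elementary lemmas. Section \ref{subst} constructs the substitution, and Section \ref{mt} proves Theorem \ref{main}. Section \ref{app} is not needed for the main theorem. There the same substitution recovers the completion theorem of \cite{Ban}, with elementary matrices.

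\subsection{Convention}
Rings are commutative, Noetherian and of finite dimension, and modules are finitely generated. Gradings are by $\mathbb N=\{0,1,2,\dots\}$, and $R_+=\bigoplus_{i\ge1}R_i$. The unit ideal has infinite height and the zero ring has dimension $-1$. In a ring of dimension $n$, an ideal of height $\ge n$ lies in only finitely many primes, all of them maximal and of height $n$. We use this without comment.

\section{Preliminaries}\label{prelim}

\begin{definition}\leavevmode
\begin{enumerate}
\item A graded ring $R$ of dimension $n\ge2$ is \emph{admissible} if $\dim(R_0)<n$ and $\dim(R/\fm R)<n$ for every maximal ideal $\fm$ of $R_0$.
\item A ring of dimension $n$ has the \emph{lifting property} if it satisfies Theorem \ref{main}(a).
\item The \emph{order ideal} of an element $p$ of a projective module $P$ is $O(p)=\{\lambda(p):\lambda\in P^*\}$. We have $p\in LP$ if and only if $O(p)\subset L$, for any ideal $L$. We call $p$ \emph{unimodular} if $O(p)$ is the unit ideal, that is, if $p$ generates a free summand of rank one.
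\end{enumerate}
\end{definition}

We quote four classical facts. The second is needed only for case (3), and the last two only for part (b).
\begin{enumerate}[(F1)]
\item If $\fp$ is a prime of a graded ring, then the ideal $\fp^*$ generated by its homogeneous elements is prime, and $\hh(\fp^*)\ge\hh(\fp)-1$ \cite[Lemma 1.5.6 and Theorem 1.5.8]{BH}.
\item If $M$ is a finitely generated commutative cancellative monoid, then $\dim(B[M])=\dim(B)+\rank(M)$ \cite[Theorem 4.23]{BG}. (Torsion is harmless: $B[M]$ is integral over $B[kM]$, and $kM$ is torsion free for a suitable $k\ge1$.)
\item A projective module of rank $n$ has an element whose order ideal has height $\ge n$ (\cite{EE}; see \cite[Corollary 2.13]{BS}).
\item Over a ring of dimension $\le1$, a projective module of constant rank with trivial determinant is free \cite{Se}.
\end{enumerate}

The first lemma is the usual general position argument.

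\begin{lemma}\label{general}
Let $a_1,\dots,a_k$ be elements of a ring $A$, and let $K,L$ be ideals with $\dim(A/K)<k$ \textup(we allow $K=A$\textup). There are $g_i\in a_i+L$ with the following property: a prime that contains $g_1,\dots,g_k$ but not $L$ has height $\ge k$ and does not contain $K$.
\end{lemma}

\begin{proof}
A coset $a+L$ is never covered by finitely many primes that do not contain $L$. Indeed, we may assume these primes pairwise incomparable, and then add to $a$ an element of $L$ that lies in exactly those among them which do not contain $a$.

So we can choose $g_i\in a_i+L$ successively, outside every prime that does not contain $L$ and is minimal over $\gen{g_1,\dots,g_{i-1}}$ or over $K+\gen{g_1,\dots,g_{i-1}}$. Let $\fp_k$ be a prime containing $g_1,\dots,g_k$ but not $L$. For $i=k,\dots,1$, choose $\fp_{i-1}\subset\fp_i$ minimal over $\gen{g_1,\dots,g_{i-1}}$. Then $g_i\in\fp_i\setminus\fp_{i-1}$, so $\hh(\fp_k)\ge k$. If $\fp_k$ contained $K$, the same construction with the ideals $K+\gen{g_1,\dots,g_{i-1}}$ would give $\dim(A/K)\ge k$.
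\end{proof}

The next lemma is a pointwise form of \cite[Proposition 2.2]{Ban}; see also \cite[\S2]{GG2}.

\begin{lemma}\label{contract}
Let $R$ be a graded ring of dimension $n$, and let $\fM$ be a prime of height $n$. Then $\fM\cap R_0$ is a maximal ideal of $R_0$.
\end{lemma}

\begin{proof}
The prime $\fq=(\fM\cap R_0)\oplus R_+$ contains $\fM^*$. If the inclusion is strict, then $\hh(\fq)\ge n$ by (F1). Otherwise $\fq\subset\fM$, so $R_+\subset\fM$ and $\fq=\fM$. In both cases $\fq$ is maximal, and so $R_0/(\fM\cap R_0)=R/\fq$ is a field.
\end{proof}

\begin{lemma}\label{examples}
Each ring $C$ in Theorem \ref{main} is a localization of an admissible graded ring of the same dimension.
\end{lemma}

\begin{proof}
In (1) and (2), the ideals $R_+$ and $\fm R$ are non-zero ideals of a domain, so their quotients have smaller dimension. In particular $n>\dim(R_0)\ge1$.

In (3), let $r=\rank(M)$, so that $n=\dim(B)+r\ge2$. If $M$ is a group, write $M=\mathbb Z\times G$. Then $B[M]$ is a localization of $B[\mathbb N\times G]$, which has the same dimension. We may therefore assume that $M$ contains a non-unit $m$.

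The element $-m$ is not in the rational cone spanned by $M$ in $\gp(M)\otimes\mathbb Q$. Otherwise, clearing denominators and torsion, we would get $km+m'=0$ with $k\ge1$ and $m'\in M$, and $m$ would be a unit. So some rational linear form is non-negative on this finitely generated cone and positive at $m$. A multiple of it is a non-zero homomorphism $\deg\colon M\to\mathbb N$, which grades $R=B[M]$.

Here $R_0=B[M_0]$, where $M_0=\deg^{-1}(0)$ is finitely generated of rank $<r$. Thus $\dim(R_0)<n$ by (F2). If $\fm\subset R_0$ is maximal with residue field $\kappa$, then $R/\fm R$ is a quotient of $\kappa[M]$, so its dimension is at most $r<n$.
\end{proof}

\section{The substitution}\label{subst}

\begin{proposition}\label{key}
Let $R$ be an admissible graded ring of dimension $n$, and let $I$ be an ideal of height $\ge n$. Put $\fa=I\cap R_0$ and $K=\fa R_+$.
\begin{enumerate}
\item We have $\dim(R/K)<n$.
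\item Let $J$ be an ideal of height $\ge n$ with $J+K=R$. Then there are $s\in\fa$ and an $R_0$-algebra endomorphism $\phi$ of $R$ such that
\[
\phi(x)\equiv x \pmod{s^2R}\ \text{ for all }x\in R,\qquad\text{and}\qquad\phi(J)R=R.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{contract}, the radical of $\fa$ is a finite intersection of maximal ideals $\fm_j$ of $R_0$. A prime containing $K$ therefore contains $R_+$ or some $\fm_jR$. Admissibility gives the bound.

(2) By Lemma \ref{contract}, the radical of $J\cap R_0$ is the intersection of the finitely many maximal ideals $\fM\cap R_0$, where $\fM$ runs through the primes containing $J$. None of them contains $\fa$, since $J+K=R$. Hence there is $s\in\fa$ with $1-s\in J$.

Put $b=1-s^2\in J\cap R_0$ and $\phi=\phi_b$. The congruence holds because $b\equiv1$ modulo $s^2$. As $J+R_+=R$, the ideal $J$ contains $1+y$ for some $y\in R_+$. So $\phi(J)$ contains both $\phi(b)=b$ and $1+\phi(y)\in1+bR$, and therefore generates $R$.
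\end{proof}

\section{Main theorems}\label{mt}

\begin{theorem}\label{lift}
An admissible graded ring $R$ has the lifting property.
\end{theorem}

\begin{proof}
Let $I=\gen{f_1,\dots,f_n}+I^2$ have height $n=\dim(R)$, and let $K$ be as in Proposition \ref{key}. Apply Lemma \ref{general} with this $K$ and with $L=I^2$ to obtain $g_i\in f_i+I^2$. Put
\[
J=\{x\in R: xI\subset\gen{g_1,\dots,g_n}\}.
\]
Since $I=\gen{g_1,\dots,g_n}+I^2$, Nakayama's lemma gives $I+J=R$. Thus a prime containing $J$ contains the $g_i$ but not $I^2$. By the choice of the $g_i$, we get $\hh(J)\ge n$ and $J+K=R$.

Take $s$ and $\phi$ from Proposition \ref{key}, and set $F_i=\phi(g_i)$. As $s^2\in I^2$, we have $F_i\in f_i+I^2\subset I$. The ideals $\phi(I)R$ and $I$ both contain $s=\phi(s)$ and agree modulo $s$, so they are equal. Applying $\phi$ to the inclusion $IJ\subset\gen{g_1,\dots,g_n}$, we obtain
\[
I=\phi(I)R\cdot\phi(J)R\subset\gen{F_1,\dots,F_n}\subset I.\qedhere
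\]
\end{proof}

\begin{corollary}\label{local}
If $R$ is admissible and $C=S^{-1}R$ has the same dimension $n$, then $C$ has the lifting property.
\end{corollary}

\begin{proof}
Let $I\subset C$ have height $n$, and let $I_0$ be its preimage in $R$. The radical of $I_0$ is a finite intersection of primes of height $n$ that are disjoint from $S$. These primes are maximal, so the elements of $S$ are units modulo $I_0^2$. Hence $R/I_0^2\cong C/I^2$ and $I_0/I_0^2\cong I/I^2$. Lift the given generators to generators of $I_0$ by Theorem \ref{lift}, and localize.
\end{proof}

The passage from ideals to projective modules does not involve a grading.

\begin{proposition}\label{split}
Let $A$ be a ring of dimension $n\ge2$ with the lifting property. Then every projective $A$-module $P$ of rank $n$ with trivial determinant has a unimodular element.
\end{proposition}

\begin{proof}
Fix an isomorphism $\wedge^nP\cong A$, and write $[x_1,\dots,x_n]\in A$ for the image of $x_1\wedge\dots\wedge x_n$. By (F3), choose $p\in P$ such that $I=O(p)$ has height $\ge n$. We may assume that $I\ne A$, so that $A/I$ is Artinian.

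\smallskip\noindent
\textbf{Step 1.} \emph{We find $f_i\in A$ and $p_i\in P$ with}
\begin{equation}\label{frame}
I=\gen{f_1,\dots,f_n},\qquad p=f_1p_1+\dots+f_np_n,\qquad\delta:=[p_1,\dots,p_n]\equiv1\pmod I,
\end{equation}
\emph{such that $J=\gen{f_1,\dots,f_{n-1}}$ satisfies $\dim(A/J)\le1$.}

Choose $p_1,\dots,p_n\in P$ lifting a basis of $P/IP$, with $[p_1,\dots,p_n]\equiv1$ modulo $I$. Since $p\in IP$, we have $p\equiv\sum a_ip_i$ modulo $I^2P$ for some $a_i\in I$. Applying linear forms shows that $I=\gen{a_1,\dots,a_n}+I^2$. The lifting property gives generators $f_i\in a_i+I^2$ of $I$. Now $p-\sum f_ip_i\in I^2P=\sum f_iIP$, so changing the $p_i$ by elements of $IP$ yields \eqref{frame}.

For any $c_i\in A$, replacing $f_i$ by $f_i+c_if_n$ for $i<n$, and $p_n$ by $p_n-\sum_{i<n}c_ip_i$, preserves \eqref{frame}. A prime containing $J$ and $f_n$ contains $I$, and so has height $n$. Hence Lemma \ref{general}, with $L=\gen{f_n}$ and $K=A$, lets us arrange that $\hh(J)\ge n-1$.

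\smallskip\noindent
\textbf{Step 2.} \emph{We arrange that $\delta\equiv1$ modulo $J$.}

Put $\ol A=A/J$. If $p_n\in\fm P$ for a maximal ideal $\fm\supset J$, then $\fm$ contains both $\delta$ and $O(p)=I$, which is impossible. So $p_n$ is unimodular modulo $J$, and $Q=P/(JP+Ap_n)$ is a projective $\ol A$-module of rank $n-1$. The form $[x_1,\dots,x_{n-1},p_n]$ trivializes its determinant. By (F4), $Q$ has a basis on which this form takes the value $1$.

Modulo $f_n$, this basis and the images of $p_1,\dots,p_{n-1}$ differ by a matrix in $\SL_{n-1}(A/I)$. That matrix is elementary because $A/I$ is Artinian, so it lifts to $\SL_{n-1}(\ol A)$. After this change of basis, our basis of $Q$ consists of the images of elements $p_i+f_nu_i$, with $u_i\in P$. Replace
\[
p_i\ \text{ by }\ p_i+f_nu_i\quad(i<n),\qquad p_n\ \text{ by }\ p_n-\textstyle\sum_{i<n}f_iu_i.
\]
This changes neither $\sum f_ip_i$ nor the class of $p_n$ modulo $JP$. Hence the new $\delta$ is congruent to $1$ modulo $J$.

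\smallskip\noindent
\textbf{Step 3.} \emph{The element $p'=p+\delta(1-f_n)p_n$ is unimodular.}

Let $\fm$ be a maximal ideal. If $\delta\in\fm$, then $J\not\subset\fm$, so $p'\equiv p\not\equiv0$ modulo $\fm P$. If $\delta\notin\fm$, then the $p_i$ form a basis of $P/\fm P$. The coordinates of $p'$ in this basis are $f_1,\dots,f_{n-1}$ and $f_n+\delta(1-f_n)\in1+J$. They generate the unit ideal, so again $p'\notin\fm P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{examples} and Corollary \ref{local} give (a). Proposition \ref{split} then gives (b).
\end{proof}

\begin{remark}
The case $\dim(R_0)=1$ needs no special care here. It does in the patching approach. In the proof of \cite[Theorem 4.3]{Ban}, the completion theorem is applied to the ring $(1+sR_0)^{-1}R_s$. When $\dim(R_0)=1$, the degree zero part of this ring is a field, a case which that theorem excludes.
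\end{remark}

\section{An application to unimodular rows}\label{app}

The completion theorem \cite[Theorem 1.3]{Ban} says that, over a localization of an $n$-dimensional domain as in Theorem \ref{main}(1), a unimodular row of length $n+1$ is the first row of a matrix homotopic to the identity. We show that the matrix can be taken in the elementary group $\E_{n+1}$. For a result of this kind over graded subalgebras of Laurent polynomial rings, see \cite{GG1}.

We index coordinates by $0,\dots,n$, denote the unit rows by $e_0,\dots,e_n$, and write $v\sim v'$ if $v'\in v\E_{n+1}$. We use a lemma of Vaserstein \cite[Chapter VI, \S1]{Lam}: if a column $x$ and a row $y$ of length $\ge3$ satisfy $yx=0$, and $y$ has a zero entry, then $\Id+xy$ is a product of elementary matrices.

\begin{lemma}\label{close}
Let $n\ge2$, and let $v,v'\in A^{n+1}$ be congruent modulo $s^2$, where $s$ lies in both $\gen{v_1,\dots,v_n}$ and $\gen{v_1',\dots,v_n'}$. Then $v\sim v'$.
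\end{lemma}

\begin{proof}
Write $s=\sum_{i\ge1}u_iv_i$ and $v_i'=v_i+s^2c_i$. Let $x$ be the column with $x_0=s$ and $x_i=(1-v_0)u_i$ for $i\ge1$, so that $vx=s$. For $i\ge1$, the row $y_i=c_i(se_i-x_ie_0)$ has a zero entry and satisfies $y_ix=0$. With $y=\sum y_i$, it follows that $\Id+xy=\prod_i(\Id+xy_i)\in\E_{n+1}(A)$. Therefore
\[
v\sim v+sy=(v_0'',v_1',\dots,v_n'),\qquad v_0''\equiv v_0'\pmod{sA}.
\]
Since $s\in\gen{v_1',\dots,v_n'}$, the last row is equivalent to $v'$.
\end{proof}

\begin{theorem}
Let $R$ be an admissible graded ring of dimension $n$, and let $C=S^{-1}R$ be any localization. Then $v\sim e_0$ for every $v\in\Um_{n+1}(C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{general} with $L=\gen{v_0}$, we may assume that $I=\gen{v_1,\dots,v_n}$ has height $\ge n$.

Suppose first that $C=R$, and let $K$ be as in Proposition \ref{key}. Using Lemma \ref{general} again, we find $w\sim v$ such that $J=\gen{w_1,\dots,w_n}$ has height $\ge n$ and $J+K=R$. Take $s$ and $\phi$ from Proposition \ref{key}. Since $s=\phi(s)\in I$, Lemma \ref{close} gives $v\sim\phi(v)$. Also $\phi(v)\sim\phi(w)$, and $\phi(w)\sim e_0$ because $\phi(J)R=R$.

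Now let $C$ be arbitrary. Diagonal matrices of determinant one lie in $\E_{n+1}(C)$, so we may assume that $v_1,\dots,v_n$ are the images of $a_1,\dots,a_n\in R$. Let $I_0\subset R$ be the preimage of $I$. As in Corollary \ref{local}, we have $R/I_0\cong C/I$. Choose $t\in S$ with $tI_0\subset\gen{a_1,\dots,a_n}$. Since $t$ is a unit modulo $I_0$, there is $a_0\in1+tR$ whose image is congruent to $v_0$ modulo $I$. A maximal ideal containing $a_1,\dots,a_n$ contains $t$ or $I_0$, and hence does not contain $a_0$. So $(a_0,\dots,a_n)$ is unimodular over $R$, and its image in $C$ is equivalent to $v$. The first case finishes the proof.
\end{proof}

\end{document}
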